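# The fourth moment of the Riemann zeta-function off the critical line: beyond the convexity exponent

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $E_2(T,\sigma)$ be the error term in the asymptotic formula for $\int_0^T|\zeta(\sigma+it)|^4dt$. For every fixed $\frac12<\sigma<1$ we prove that $E_2(T,\sigma)\ll T^{\theta(\sigma)+\varepsilon}$, where
$$\theta(\sigma)<\tfrac43(1-\sigma),\qquad \theta(\sigma)\le C(1-\sigma)^{3/2}.$$
The exponents of Ivić and Motohashi are $2/(1+4\sigma)$ for $\sigma<\frac34$ and $2-2\sigma$ for $\sigma\ge\frac34$. We also obtain the conjectured bound in mean square when $\sigma\ge\frac78$. The main new tool is an estimate of Vinogradov's strength for exponential sums with coefficients $d(n)d(n+h)$.

## 1. Introduction

For fixed $\frac12<\sigma<1$ one writes, with suitable constants $a_j(\sigma)$,
$$\begin{aligned}\int_0^T|\zeta(\sigma+it)|^4dt={}&\frac{\zeta^4(2\sigma)}{\zeta(4\sigma)}T+\frac{T}{3-4\sigma}\Big(\frac T{2\pi}\Big)^{2-4\sigma}\frac{\zeta^4(2-2\sigma)}{\zeta(4-4\sigma)}\\&+T^{2-2\sigma}\big(a_0(\sigma)+a_1(\sigma)\log T+a_2(\sigma)\log^2T\big)+E_2(T,\sigma).\end{aligned}\tag{1.1}$$
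At $\sigma=\frac34$ the second term is understood as its limit, and for $\sigma\ge\frac34$ it is bounded.

After work of Ivić [I] and Kačėnas [K], Ivić and Motohashi [IM] proved for $\frac12<\sigma<\frac34$ that
$$E_2(T,\sigma)\ll T^{2/(1+4\sigma)}\log^CT,\qquad\int_1^TE_2^2(t,\sigma)\,dt\ll T^{1+1/(2\sigma)}\log^CT.\tag{1.2}$$
For $\frac34\le\sigma<1$ they record the error $O(T^{2-2\sigma}\log^3T)$, which absorbs the third term of (1.1). We know of no later improvement of these exponents. On the critical line the exponent is $\frac23$, and recent progress concerns the logarithms [DPT]. The conjecture of [I] is
$$E_2(T,\sigma)\ll T^{\max(3/2-2\sigma,\,0)+\varepsilon}.\tag{1.3}$$

Interpolation between $\sigma=\frac12$ and $\sigma=1$ suggests the exponent $\frac43(1-\sigma)$, which we call the convexity exponent. It is the analogue of the exponent $\frac23(1-\sigma)$ of Ivić and Matsumoto [IMa] for the mean square, and we shall see that known tools suffice to reach it. To go further we need cancellation in sums such as
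$$\sum_{N<n\le2N}d(n)d(n+1)\Big(1+\frac1n\Big)^{iT}\qquad(N\le T^{2/3}).\tag{1.4}$$
In this range the spectral bound $T^{1+\varepsilon}N^{-1/2}$ is no better than the trivial one.

We regard (1.4) as a sum over integer matrices and write each matrix as a product of two. The phase then becomes exactly $T\iint_{I\times J}(x+y)^{-2}dx\,dy$, where each of the intervals $I,J$ depends on one factor only. We apply Vinogradov's method to this bilinear form. The moments of the intervals are not integers, so we derive the necessary mean value theorem from the decoupling theorem of Bourgain, Demeter and Guth [BDG]. Factoring matrices to create bilinear forms is an idea found, in other problems, in Bourgain–Kontorovich [BK] and Bourgain–Dyatlov [BD].

The results are stated in Section 2. Section 3 contains the mean value theorem, and Section 4 applies it to divisor sums. Section 5 treats the spectral decomposition and the main terms. The bounds for $E_2(T,\sigma)$ are proved in Sections 6 and 7.

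## 2. The fourth moment when $\frac12<\sigma<1$ – notation and results

We write $e(x)=e^{2\pi ix}$. The letter $\varepsilon$ denotes an arbitrarily small positive number, which may change from line to line. Implied constants may depend on $\sigma$ and $\varepsilon$. The symbols $\kappa_j,\alpha_j,t_j(n),H_j(s)$ attached to the Hecke–Maass forms of the modular group, and their holomorphic counterparts $\alpha_{j,k},t_{j,k}(n),H_{j,k}(s)$, are those of [IM] and [Mo2].

**THEOREM 1.** *There are absolute constants $\eta_1,C>0$ such that, for every fixed $\frac12<\sigma<1$, formula (1.1) holds with $E_2(T,\sigma)\ll T^{\theta(\sigma)+\varepsilon}$, where*
$$\theta(\sigma)=\min\Big\{\Big(\frac43-\eta_1(2\sigma-1)\Big)(1-\sigma),\ \ C(1-\sigma)^{3/2}\Big\}.\tag{2.1}$$

**THEOREM 2.** *For every fixed $\frac12<\sigma<1$,*
$$\int_1^TE_2^2(t,\sigma)\,dt\ll T^{1+\varepsilon}+T^{(10-8\sigma)/3+\varepsilon}.\tag{2.2}$$
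*In particular, (1.3) holds in mean square for $\frac78\le\sigma<1$.*

**THEOREM 3.** *There is an absolute constant $\eta_2>0$ with the following property. Let $1\le h\le N\le N'\le2N$ with $h$ an integer, put $G=N/h$, and suppose that $G^{5/4}\le T\le G^A$, where $A\ge\frac54$. Then*
$$\sum_{N<n\le N'}d(n)d(n+h)\Big(1+\frac hn\Big)^{iT}\ll_{A,\varepsilon}N^{1+\varepsilon}G^{-\eta_2/A^2}.\tag{2.3}$$

**Remarks.** We have $\frac43(1-\sigma)<\min\{2/(1+4\sigma),\,2-2\sigma\}$ throughout the range. At $\sigma=\frac34$, for example, the exponent drops from $\frac12$ to less than $\frac13$. The error term is now of lower order than $T^{2-2\sigma}$ for all $\frac12<\sigma<1$. This also shows that our $a_j(\sigma)$ agree with those of [IM] when $\sigma<\frac34$.

The constants are effective, but $\eta_1,\eta_2$ are very small and $C$ is large; the proof allows $\eta_2=10^{-20}$. We do not improve the exponent $\frac23$ on the critical line, and the pointwise conjecture (1.3) remains open.

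## 3. A mean value theorem and a bilinear inequality

Let $R\ge2$. By an *$(R,B)$-family* we mean a finite family $\mathcal P$ of positive measures $\nu_p$ on $[0,1]$ with the following properties.

a) Each $\nu_p$ has mass in $[1,2]$ and is supported in $[x_p,x_p+R^{-2}]$, where $0\le x_p<1$.

b) An interval of length $r\ge1/R$ contains $x_p$ for at most $Br$ indices $p$.

Thus $|\mathcal P|\le B$. We put $m_k(p)=\int x^kd\nu_p(x)$.

We use the decoupling theorem of [BDG] in the following form (see [GLYZ, Theorem 1.2 and Section 3]). Let $n\ge1$, $q=n(n+1)$, and let $\Delta$ be a power of 2. Suppose that, for $1\le i\le\Delta$, the Fourier transform of $f_i:\mathbb R^n\to\mathbb C$ is supported within $O(\Delta^{-n})$ of the arc $\{(t,t^2,\dots,t^n):i-1\le\Delta t\le i\}$. Then
$$\Big\|\sum_if_i\Big\|_q\ll_{n,\varepsilon}\Delta^\varepsilon\Big(\sum_i\|f_i\|_q^2\Big)^{1/2}.\tag{3.1}$$
By Fubini's theorem and Minkowski's inequality, (3.1) also holds on $\mathbb R^{D+1}$ if a fixed linear surjection onto $\mathbb R^n$ maps the Fourier supports into these neighbourhoods.

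**Lemma 1.** *Let $\mathcal P$ be an $(R,B)$-family, let $D\ge1$ and $s\ge\frac12D(D+1)$ be integers, and let $M_0\ge\dots\ge M_D\ge1$. The number $\mathcal J(\mathcal P)$ of solutions $p_1,\dots,p_{2s}\in\mathcal P$ of*
$$\Big|\sum_{i=1}^s\big(m_k(p_i)-m_k(p_{s+i})\big)\Big|\le M_k^{-1}\qquad(0\le k\le D)$$
*satisfies*
$$\mathcal J(\mathcal P)\ll_{D,s,\varepsilon}B^{2s}R^\varepsilon\prod_{k=1}^D\min(R^k,M_k)^{-1}.$$

**Proof.** Fix a large integer $m\ge D$. We may suppose that $R$ is large. Let $\Delta$ be the power of 2 with $\frac12R^{1/m}<\Delta\le R^{1/m}$.

Choose a Schwartz function $0\le\omega_0\le1$ whose Fourier transform is positive on $(-2,2)$ and zero elsewhere. Put $\omega(\alpha)=\prod_{k=0}^D\omega_0(\alpha_k/M_k)$. The Fourier transform of $\omega_0^{2s}$ is non-negative, and is $\gg1$ on $[-1,1]$. Hence
$$\mathcal J(\mathcal P)\prod_{k=0}^DM_k\ll\int_{\mathbb R^{D+1}}\Big|\omega(\alpha)\sum_pe\Big(\sum_k\alpha_km_k(p)\Big)\Big|^{2s}d\alpha.\tag{3.2}$$
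At the cost of a factor $\Delta^{2sD}$ we may restrict the sum to those $p$ with $y\le m_0(p)\le y+\Delta^{-D}$, for some $y\in[1,2]$. This way of replacing a cone by a curve goes back to Pramanik and Seeger [PS].

For $0\le j\le m$ and a dyadic interval $I=[x_0,x_0+r)\subset[0,1)$ of length $r=\Delta^{-j}$, put
$$f_I(\alpha)=\frac{\omega(\alpha)}{Br}\sum_{x_p\in I}e\Big(\sum_k\alpha_km_k(p)\Big).$$
By b) we have $|f_I|\le\omega\le1$. For $j<m$, the function $f_I$ is the average of the $f_{I'}$ over the $\Delta$ dyadic subintervals $I'$ of length $r/\Delta$.

Let $n_j$ be the largest integer $n\in[0,D]$ with $\Delta^{(j+1)n}\le M_n$, and put
$$q_j=\max\{2,n_j(n_j+1)\},\qquad\Pi_j=\max_{|I|=\Delta^{-j}}\int|f_I|^{q_j}d\alpha.$$
We claim that
$$\Pi_j\ll\Delta^{\varepsilon-n_j(n_j+1)/2}\,\Pi_{j+1}\qquad(0\le j<m).\tag{3.3}$$
If $n_j=0$, this is the triangle inequality. If $n=n_j\ge1$, consider the independent linear forms
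$$L_k(\xi)=y^{-1}r^{-k}\sum_{i=0}^k\binom ki(-x_0)^{k-i}\xi_i\qquad(1\le k\le n).$$
A point $\xi$ of the Fourier support of $f_{I'}$ has $\xi_i=m_i(p)+O(1/M_i)$ for some $p$ with $x_p\in I'$. Therefore
$$L_k(\xi)=\frac1y\int\Big(\frac{x-x_0}r\Big)^kd\nu_p(x)+O\Big(\frac1{r^kM_k}\Big)=\Big(\frac{x_p-x_0}r\Big)^k+O(\Delta^{-n}),$$
because $R^{-2}/r\le\Delta^{-D}$ and $r^kM_k\ge r^nM_n\ge\Delta^n$. So (3.1) applies and gives
$$\|f_I\|_{q_j}\ll\Delta^{\varepsilon-1/2}\max_{I'}\|f_{I'}\|_{q_j}.$$
Since $|f_{I'}|\le1$ and $q_{j+1}\le q_j$, this proves (3.3).

The restricted integral in (3.2) is at most $B^{2s}\Pi_0$, while $\Pi_m\ll\prod_{k=0}^DM_k$. Also $n_j\ge k$ if and only if $\Delta^{(j+1)k}\le M_k$. Hence
$$\prod_{j<m}\Delta^{n_j(n_j+1)/2}=\prod_{k=1}^D\Delta^{k\,\#\{1\le i\le m:\ \Delta^{ik}\le M_k\}}\gg\Delta^{-D^2}\prod_{k=1}^D\min(R^k,M_k).$$
Iterating (3.3), we obtain the asserted bound with $\Delta^{2sD+D^2+m\varepsilon}$ in place of $R^\varepsilon$. This factor is at most $R^{2\varepsilon}$ if $m$ is large enough. ∎

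**Lemma 2.** *Let $D\ge12$ be an integer, $s=D^2$, $0<\rho\le\frac12$, $R=\rho^{-7}$ and $\Lambda\asymp\rho^{-D}$. If $\mathcal P$ is an $(R,B_1)$-family and $\mathcal Q$ is an $(R,B_2)$-family, then*
$$\sum_{p\in\mathcal P}\sum_{q\in\mathcal Q}e\Big(\Lambda\iint\frac{d\nu_p(u)\,d\nu_q(v)}{(1-\rho uv)^2}\Big)\ll_D(|\mathcal P||\mathcal Q|)^{1-1/s}\big(B_1B_2\,\rho^{1/9}\big)^{1/s}.$$

**Proof.** The phase equals
$$\sum_{k=0}^D(k+1)\Lambda\rho^km_k(p)m_k(q)+O_D(\rho).$$
The error contributes $O_D(\rho|\mathcal P||\mathcal Q|)$, which is admissible. Let $\Sigma$ be the sum with the error removed. As in Vinogradov's method, two applications of Hölder's inequality give
$$|\Sigma|^{s^2}\le(|\mathcal P||\mathcal Q|)^{s^2-s}\Big|\sum_{\mathbf p\in\mathcal P^s}\sum_{\mathbf q\in\mathcal Q^s}a_{\mathbf p}b_{\mathbf q}\,e\big(\mathbf x(\mathbf p)\cdot\mathbf y(\mathbf q)\big)\Big|.$$
Here $|a_{\mathbf p}|=|b_{\mathbf q}|=1$, $x_k=\sum_im_k(p_i)$ and $y_k=(k+1)\Lambda\rho^k\sum_im_k(q_i)$.

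We apply the double large sieve [BI, Lemma 2.4]. It states that, if $|x_k|\le X_k$ and $|y_k|\le Y_k$, then the square of the last sum is $\ll_D\mathcal N_1\mathcal N_2\prod_k(1+X_kY_k)$. Here $\mathcal N_1$ counts the pairs $\mathbf p,\mathbf p'$ with $|x_k-x_k'|\le1/Y_k$ for all $k$, and $\mathcal N_2$ counts the pairs $\mathbf q,\mathbf q'$ with $|y_k-y_k'|\le1/X_k$ for all $k$.

Take $M_k=\rho^{k-D}$, $X_k=C_D$ and $Y_k=C_DM_k$, with $C_D$ large. Then $\mathcal N_1\le\mathcal J(\mathcal P)$ and $\mathcal N_2\le\mathcal J(\mathcal Q)$. Lemma 1 yields
$$|\Sigma|^{2s^2}\ll(|\mathcal P||\mathcal Q|)^{2s^2-2s}(B_1B_2)^{2s}\rho^{E-\varepsilon},$$
where
$$E=2\sum_{k=1}^D\min(7k,D-k)-\frac{D(D+1)}2.$$
Since $\sum_{k\ge1}\max(D-8k,0)\le D^2/16$, we have $E\ge\frac38D^2-\frac32D\ge\frac14s$. The lemma follows. ∎

## 4. Proof of the bound for the divisor sums

We need two simple lemmas.

**Lemma 3.** *Let $M,\beta\ge1$, $0<\lambda\ll M$ and $0<K=T\lambda/M\le M^\beta$. If $j$ runs over an interval on which $j+x_0\asymp M$, then*
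$$\sum_j\Big(1+\frac\lambda{j+x_0}\Big)^{iT}\ll_{\beta,\varepsilon}M^{1+\varepsilon}\big(M^{-1/(14\beta^2)}+K^{-1/2}\big).$$

**Proof.** The $k$th derivative of the phase has constant sign and order of magnitude $\lambda_k=KM^{-k}$. If $K\le M$, van der Corput's second derivative estimate gives $O(MK^{-1/2})$.

If $K=M^b$ with $1<b\le\beta$, take $k=\lceil b\rceil+1$. Then $3\le k\le3\beta$ and $M^{-2}\le\lambda_k\le M^{-1}$. Heath-Brown's estimate [HB, Theorem 1] bounds the sum by
$$\ll M^{1+\varepsilon}\Big(\lambda_k^{\frac1{k(k-1)}}+M^{-\frac1{k(k-1)}}+M^{-\frac2{k(k-1)}}\lambda_k^{-\frac2{k^2(k-1)}}\Big)\ll M^{1+\varepsilon-\frac2{3k(k-1)}},$$
which is sufficient. ∎

**Lemma 4.** *Let $X,Y\ge1$, and let $\mathcal E$ be a union of $n$ intervals of total length $|\mathcal E|$. The number of integer matrices $\begin{pmatrix}a&b\\c&d\end{pmatrix}$ of determinant $h\ge1$, with entries in $[X/Y,XY]$ and $a/c\in\mathcal E$, is $\ll h^\varepsilon Y^4(X^2|\mathcal E|+nX)$.*

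**Proof.** The number $g=(a,c)$ divides $h$. Given $g$, there are at most $(XY/g)^2|\mathcal E|+nXY/g$ pairs $a,c$. Given $a$ and $c$, the entry $d$ is determined modulo $c/g$, so it has at most $2gY^2$ values. Summing over $g\mid h$ gives the lemma. ∎

**Proof of Theorem 3.** Put $K=T/G$, $\eta=10^{-6}$ and $Z=G^\eta$. We may suppose that $G$ is large. With $n=bc$ and $n+h=ad$, the sum in (2.3) becomes $\sum(ad/bc)^{iT}$, taken over the matrices $\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}$ with positive integer entries, determinant $h$ and $N<bc\le N'$. We often use the fact that only $O(N^{1+\varepsilon})$ positive matrices of determinant $h$ have $bc\ll N$.

With an error $O(N^{1+\varepsilon}/Z)$ we replace the condition on $bc$ by a trapezoidal weight $w(bc/N)$, supported in $[1,2]$ and with slopes at most $Z$ in modulus. Smooth dyadic partitions of unity then reduce the problem to $O(N^\varepsilon)$ sums
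$$S=\sum_\gamma W(\gamma)\Big(\frac{ad}{bc}\Big)^{iT},\qquad W(\gamma)=w\Big(\frac{bc}N\Big)w_0\Big(\frac1U\sqrt{\frac{ab}{cd}}\Big)w_0\Big(\frac1V\sqrt{\frac{ac}{bd}}\Big),$$
where $w_0(x)=w_0(1/x)$ is fixed and supported in $[\frac12,2]$.

On the support of $W$ we have $a/c\asymp b/d\asymp U$ and $a/b\asymp c/d\asymp V$. Transposition interchanges $U$ and $V$, and the map $(a,b,c,d)\mapsto(d,c,b,a)$ inverts both. So we may assume that $U\ge\max(V,1/V)$.

*The case $U\ge Z$.* Group together the matrices with the same second row and with first rows $(a+jc,b+jd)$, $j\in\mathbb Z$. A group which meets the support of $W$ contains $\gg U$ positive matrices with $bc\ll N$. Hence there are $O(N^{1+\varepsilon}/U)$ such groups.

Within a group, $W$ has bounded variation in $j$, since its three arguments are monotonic. The phase is that of Lemma 3 with $M=U$, $x_0=b/d$ and $\lambda=h/(cd)\asymp U/G$. Taking $\beta=2A/\eta$, we obtain
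$$S\ll N^{1+\varepsilon}\big(G^{-\eta^3/(56A^2)}+G^{-1/8}\big).\tag{4.1}$$

*The case $U<Z$: factorization.* On the support of $W$ all entries now lie in $[\sqrt N/Z^2,\sqrt NZ^2]$. Put
$$Q=\lfloor G^{1/5}\rfloor,\qquad X=\sqrt N/Q,\qquad Z_1=Z^{13},\qquad Y=Z^{20}.$$
Write $\|x\|$ for the distance from $x$ to the nearest integer. Let $\mathcal E$ be the set of $x\in[0,Z^4]$ such that $\|qx\|\le2/Q$ for some $1\le q\le Q/Z_1$, or $\|qx\|\le1/(QZ_1)$ for some $1\le q\le Q$. It consists of $O(Z^4Q^2)$ intervals of total length $O(Z^4/Z_1)$. By Lemma 4 and $N\ge G$, the terms with $a/c\in\mathcal E$ contribute $O(N^{1+\varepsilon}/Z)$ to $S$.

For any other term, $a/c$ lies strictly between consecutive Farey fractions $b_1/d_1<a_1/c_1$ of order $Q$. Write
$$\gamma=\gamma_1\gamma',\qquad\gamma_1=\begin{pmatrix}a_1&b_1\\c_1&d_1\end{pmatrix},\qquad\gamma'=\begin{pmatrix}a'&b'\\c'&d'\end{pmatrix}.$$
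Then $a'=d_1a-b_1c$ and $c'=a_1c-c_1a$ are positive, and $c=c_1a'+d_1c'$.

If $d_1\le Q/Z_1$, then $c_1>Q/2$ and $\|d_1a/c\|\le a'/c<2/Q$, which is excluded. The same argument applies to $c_1$. Using also the second condition defining $\mathcal E$, we find that
$$Q/Z_1<c_1,d_1\le Q,\qquad\frac c{QZ_1}<a',c'<\frac{cZ_1}Q.$$
It follows that $a_1/c_1\asymp b_1/d_1\asymp a/c$. Moreover $cb'=da'-d_1h$ and $cd'=dc'+c_1h$, and here the terms containing $h$ have relative size at most $Q^2Z^{17}/G$. Consequently the entries of $\gamma_1$ lie in $[Q/Y,QY]$, and those of $\gamma'$ lie in $[X/Y,XY]$.

Let $\mathcal F$ be the set of all $\gamma_1$ formed from consecutive Farey fractions of order $Q$ and having entries in $[Q/Y,QY]$. Let $\mathcal M$ be the set of all integer matrices of determinant $h$ with entries in $[X/Y,XY]$. For any product $\gamma=\gamma_1\gamma'$ of such matrices, $a/c$ lies inside the Farey interval of $\gamma_1$, so the products are distinct. Therefore
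$$S=\sum_{\gamma_1\in\mathcal F}\sum_{\gamma'\in\mathcal M}W(\gamma_1\gamma')\Big(\frac{ad}{bc}\Big)^{iT}+O(N^{1+\varepsilon}/Z).\tag{4.2}$$

*The phase.* Attach to $\gamma_1$ and $\gamma'$ the intervals
$$I=[x_1,x_2]=\Big[\frac{b_1}{a_1},\frac{d_1}{c_1}\Big],\qquad J=[y_1,y_2]=\Big[\frac{b'}{d'},\frac{a'}{c'}\Big].$$
They lie in $[Y^{-2},Y^2]$. Their lengths $1/(a_1c_1)$ and $h/(c'd')$ are $O(Y^2G^{-2/5})$. Multiplying out $\gamma_1\gamma'$, we obtain the identity
$$\log\frac{ad}{bc}=\log\frac{(x_1+y_2)(x_2+y_1)}{(x_1+y_1)(x_2+y_2)}=\iint_{I\times J}\frac{dx\,dy}{(x+y)^2}.\tag{4.3}$$

We choose
$$D=\Big\lceil\frac{50\log K}{\log G}\Big\rceil,\qquad\rho=K^{-1/D},\qquad R=\rho^{-7},\qquad\delta=\sqrt\rho\,Y^{-3}.$$
Since $G^{1/4}\le K\le G^{A-1}$, we have
$$13\le D\le50A,\qquad G^{-1/50}\le\rho\le G^{-1/54},\qquad R\le G^{7/50}.$$

Divide $\mathcal F$ into $O(Y^3/\delta)$ classes $\mathcal P$. Within a class, each entry is to vary by a factor at most $1+Z^{-2}$, and $x_1$ is to lie in an interval $[x_0,x_0+\delta)$ with $Y^{-2}\le x_0\le Y^2$. Divide $\mathcal M$ in the same way into classes $\mathcal Q$, with $y_1\in[y_0,y_0+\delta)$.

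We keep only the pairs of classes which meet the support of $W$. For these $bc\asymp N$ throughout, so that $\sum|\mathcal P||\mathcal Q|\ll N^{1+\varepsilon}$. On each pair $W$ varies by $O(1/Z)$. We may therefore replace it by a constant on each pair, within the error of (4.2).

Fix such a pair and substitute
$$u=\frac{x-x_0}{\sqrt\rho\,(x+y_0)},\qquad v=\frac{y-y_0}{\sqrt\rho\,(y+x_0)},\qquad\text{so that}\qquad\frac{dx\,dy}{(x+y)^2}=\frac{\rho\,du\,dv}{(1-\rho uv)^2}.$$
On our intervals $0\le u,v\le1/Y$. Both $du/dx$ and $dv/dy$ equal $(1+O(\sqrt\rho))/(\sqrt\rho\,(x_0+y_0))$. Hence the images of the intervals $I$ have lengths in some range $[\lambda_1,2\lambda_1]$, and those of the intervals $J$ have lengths in some range $[\lambda_2,2\lambda_2]$. Here $\lambda_i\ll Y^4G^{-39/100}$, so that $2\lambda_i\le R^{-2}$.

Let $\nu_p$ and $\nu_q$ be Lebesgue measure on these images, divided by $\lambda_1$ and $\lambda_2$ respectively. Then a) holds. By (4.3), the sum over $\mathcal P\times\mathcal Q$ is that of Lemma 2 with $\Lambda=T\rho\lambda_1\lambda_2/(2\pi)$. Since $\log(ad/bc)\asymp1/G$, we have $\Lambda\asymp K=\rho^{-D}$.

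It remains to check b). If the left endpoint of an image lies in a given interval of length $r\ge1/R$, then $I$, or $J$, lies in a given interval of length $O(Y^2\sqrt\rho\,r)$. Apply Lemma 4 to $\gamma'$, and to $\gamma_1$ with its diagonal entries interchanged. As $\min(Q,X)\ge R/\sqrt\rho$, we obtain b) with
$$B_1\ll Y^6Q^2\sqrt\rho,\qquad B_2\ll N^\varepsilon Y^6X^2\sqrt\rho.$$

There are $O(Y^{12}/\rho)$ pairs of classes, so $\sum B_1B_2\ll Y^{24}N^{1+\varepsilon}$. Lemma 2 and Hölder's inequality now give
$$S\ll N^{1+\varepsilon}\Big(\big(Y^{24}\rho^{1/9}\big)^{1/D^2}+Z^{-1}\Big)\ll N^{1+\varepsilon}\Big(G^{-1/(1000D^2)}+G^{-\eta}\Big).$$
Together with (4.1) and $D\le50A$, this proves Theorem 3. ∎

## 5. Spectral decomposition and the main terms

Let $\phi$ be smooth and even, equal to 1 on $[-1,1]$ and supported in $[-2,2]$. Put $\psi(\xi)=\phi(\xi)-\phi(2\xi)$. From now on $G$ runs over $1,2,4,\dots$, and
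$$g_G(t)=\frac1\pi\int_{-\infty}^\infty\frac{\sin T\xi}\xi\psi(G\xi)e^{i\xi t}d\xi,\qquad I_G(z)=\frac12\int_{-\infty}^\infty\zeta^2(z+it)\zeta^2(z-it)g_G(t)\,dt.$$
Note that $g_G(t)=k((T-t)/G)+k((T+t)/G)$ for a fixed Schwartz function $k$.

Let $\Phi$ be the inverse Fourier transform of $\phi$, and let $\chi_H$ be the convolution of $H^{-1}\Phi(t/H)$ with the indicator function of $[-T,T]$. Then $\sum_{G<H}g_G=\chi_1-\chi_H$ when $H$ is a power of 2. The mean value of $|\zeta(\sigma+it)|^4$ is $\zeta^4(2\sigma)/\zeta(4\sigma)$, by [T, Theorem 7.5]. Letting $H\to\infty$, we therefore obtain
$$\int_0^T|\zeta(\sigma+it)|^4dt=\frac{\zeta^4(2\sigma)}{\zeta(4\sigma)}T+\sum_GI_G(\sigma)+O(\mathcal R(T)),\tag{5.1}$$
where
$$\mathcal R(T)=\int_{-\infty}^\infty|\zeta(\sigma+it)|^4(1+|t-T|)^{-10}dt.$$

We use Motohashi's formula for the additive divisor problem [Mo1, Theorem 3]. For $W\in C_0^\infty(0,\infty)$, and with $F$ the hypergeometric function, put
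$$\Xi(u)=\frac{\Gamma^2(\frac12+u)}{\Gamma(1+2u)}\int_0^\infty W(x)x^{-\frac12-u}F\big(\tfrac12+u,\tfrac12+u;1+2u;-\tfrac1x\big)dx,$$
$$\Theta(u)=\frac14\Big(1-\frac1{\sin\pi u}\Big)\Xi(u)+\frac14\Big(1+\frac1{\sin\pi u}\Big)\Xi(-u).$$
The formula reads
$$\begin{aligned}\sum_nd(n)d(n+h)W\Big(\frac nh\Big)={}&\int_0^\infty m(x,h)W(x)\,dx+\sqrt h\sum_j\alpha_jt_j(h)H_j^2(\tfrac12)\Theta(i\kappa_j)\\&+\frac{\sqrt h}\pi\int_{-\infty}^\infty\frac{\sigma_{2ir}(h)|\zeta(\frac12+ir)|^4}{h^{ir}|\zeta(1+2ir)|^2}\Theta(ir)\,dr\\&+\sqrt h\sum_{k\ge6}\sum_j\beta_{j,k}t_{j,k}(h)H_{j,k}^2(\tfrac12)\,\Xi(k-\tfrac12).\end{aligned}\tag{5.2}$$
Here $\sigma_a(h)=\sum_{\ell\mid h}\ell^a$, and $\beta_{j,k}$ is a constant multiple of $(-1)^k\alpha_{j,k}$. The function $m(x,h)$ is a linear combination of $1$, $\log(x(x+1))$ and $\log x\log(x+1)$. Its coefficients are fixed linear combinations of the sums $(\log h)^i\sum_{\ell\mid h}\ell\log^j\ell$ with $i+j\le2$.

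We take
$$W(x)=(x(x+1))^{-z}\,\frac{\sin T\xi}\xi\,\psi(G\xi),\qquad\xi=\log\Big(1+\frac1x\Big).$$
For large $\operatorname{Re}z$, termwise integration gives $I_G(z)=2\sum_hh^{-2z}\sum_nd(n)d(n+h)W(n/h)$. We insert (5.2) and continue analytically in $z$; the rapid decay in (5.5) below justifies this. For $\frac12<\operatorname{Re}z<1$ with $\operatorname{Re}z\ne\frac34$, the result is the following variant of [IM, Theorem 1]:
$$I_G(z)=\mathcal Z_p+\mathcal Z_0+\mathcal Z_1+\mathcal Z_d+\mathcal Z_c+\mathcal Z_h.\tag{5.3}$$

The term $\mathcal Z_p$ comes from the poles $t=\pm i(1-z)$, which cross the real axis when $\operatorname{Re}z=1$. It is a linear combination of the values of $g_G$ and $g_G'$ at these points, with coefficients depending only on $z$.

The term $\mathcal Z_0$ is the integral of $W$ against a linear combination of $1$, $\log(x(x+1))$ and $\log x\log(x+1)$. Its coefficients are linear combinations of the products $\zeta^{(i)}(2z)\zeta^{(j)}(2z-1)$.

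The spectral terms are
$$\mathcal Z_d=2\sum_j\alpha_jH_j^2(\tfrac12)H_j(2z-\tfrac12)\Theta(i\kappa_j),$$
$$\mathcal Z_c=\frac2\pi\int_{-\infty}^\infty\frac{|\zeta(\frac12+ir)|^4\zeta(2z-\frac12+ir)\zeta(2z-\frac12-ir)}{|\zeta(1+2ir)|^2}\Theta(ir)\,dr,$$
and the corresponding holomorphic sum $\mathcal Z_h$.

Finally, $\mathcal Z_1=0$ for $\operatorname{Re}z>\frac34$. When $z$ crosses the line $\operatorname{Re}z=\frac34$, the poles $ir=\pm(\frac32-2z)$ cross the path of integration in $\mathcal Z_c$. Their residues give
$$\mathcal Z_1=8\,\frac{\zeta^2(2-2z)\zeta^2(2z-1)}{\zeta(4-4z)}\,\Theta(\tfrac32-2z)\qquad(\operatorname{Re}z<\tfrac34).$$
Formula (5.3) also holds at $z=\frac34$, with $\mathcal Z_1=0$. Indeed, $|\zeta(1+2ir)|^{-2}$ has a double zero at $r=0$, so dominated convergence applies as real $z$ decreases to $\frac34$.

To estimate the spectral terms we use the quadratic transformation of $F$ (see [IM, (5.5)]). With $\tau=\tanh(\xi/4)$ it gives
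$$\Xi(u)=2\sqrt\pi\,\frac{\Gamma(\frac12+u)}{\Gamma(1+u)}\int_0^\infty\Big(2\sinh\frac\xi2\Big)^{2z-2}\frac{\sin T\xi}\xi\,\psi(G\xi)\,\tau^{\frac12+u}F\big(\tfrac12+u,\tfrac12;1+u;\tau^2\big)d\xi.\tag{5.4}$$
Here $\tau\le1/(2G)$. For $\operatorname{Re}u\ge-\frac12$ the coefficients of the last hypergeometric series have modulus at most 1.

Put $K=T/G$, $v=G\xi$ and $u=ir$. The quotient of gamma-functions is $\ll(1+|r|)^{-1/2}$. The phases $r\log\tanh(v/4G)\pm Kv$ have second derivative of order $|r|$, so the second derivative test saves another factor $(1+|r|)^{-1/2}$. When $|r|$ exceeds a large multiple of $1+K$, we integrate by parts repeatedly. When $K\le1$, we treat $\sin Kv$ as part of the amplitude. For every fixed $L$ this gives
$$\Theta(ir)\ll G^{3/2-2\operatorname{Re}z}\log(2G)\,\frac{\min(1,K)}{1+|r|}\Big(1+\frac{|r|}{1+K}\Big)^{-L},\tag{5.5}$$
with a constant growing at most polynomially in $|\operatorname{Im}z|$. The logarithm allows for the quotient $(\Xi(ir)-\Xi(-ir))/\sinh\pi r$ when $|r|\le1$.

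We also need the known bounds
$$\sum_{\kappa_j\le X}\alpha_jH_j^4(\tfrac12)\ll X^{2+\varepsilon},\qquad\sum_{X\le\kappa_j<X+1}\alpha_j|H_j(s)|^2\ll X^{1+\varepsilon}|s|^{O(1)}\quad(\operatorname{Re}s\ge\tfrac12).\tag{5.6}$$
The first is [Mo2, Theorem 3.4]. The second follows from the approximate functional equation and the spectral large sieve for short intervals [J].

**Lemma 5.** *There are constants $a_j(\sigma)$ such that, for every power of two $G_1$ with $1\le G_1\le T^{1-\varepsilon}$,*
$$E_2(T,\sigma)=\sum_{G<G_1}I_G(\sigma)+O\big(T^{1+\varepsilon}G_1^{1/2-2\sigma}+\mathcal R(T)+1\big).$$

**Proof.** We sum (5.3), with $z=\sigma$, over $G\ge G_1$. By (5.5), (5.6) and Cauchy's inequality,
$$\mathcal Z_d\ll(TG)^\varepsilon G^{3/2-2\sigma}K=(TG)^\varepsilon\,TG^{1/2-2\sigma}.$$
The same bound holds for $\mathcal Z_c$, because the factor multiplying $\Theta$ is $\ll(1+|r|)^{1+\varepsilon}$ by Weyl's bound. It holds for $\mathcal Z_h$ as well, because the sum over $j$ grows polynomially in $k$, while $\Xi(k-\frac12)\ll KG^{2-2\sigma}(2G)^{-k}$. Further, $\mathcal Z_p\ll\min(K,K^{-L})$. All these terms are admissible.

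Summation over $G\ge G_1$ replaces $\psi(G\xi)$ by $\phi(G_1\xi)$. Hence, for a polynomial $P$ of degree at most two which depends only on $\sigma$,
$$\sum_{G\ge G_1}\mathcal Z_0=\int_0^\infty\xi^{2\sigma-3}\big(P(\log\xi)+O(\xi)\big)\sin(T\xi)\,\phi(G_1\xi)\,d\xi.$$
The $O$-term contributes $O(1)$. In the rest, integration by parts lets us remove $\phi(G_1\xi)$ with an error $O(1)$. The substitution $\xi\mapsto\xi/T$ then gives the third term of (1.1), and defines the $a_j(\sigma)$.

If $\sigma\ge\frac34$, the lemma now follows from (5.1). If $\sigma<\frac34$, put $u=\frac32-2\sigma$. The same argument shows that $\sum_{G\ge G_1}\Xi(u)=O(1)$, its leading part being a multiple of $\int_0^\infty\xi^{-1}\sin(T\xi)\,d\xi$. It also shows that
$$\sum_{G\ge G_1}\Xi(-u)=\frac{\Gamma^2(2\sigma-1)}{\Gamma(4\sigma-2)}\int_0^\infty\xi^{4\sigma-4}\sin(T\xi)\,d\xi+O(1)=\frac{\Gamma^2(2\sigma-1)\cos2\pi\sigma}{4\sigma-3}\,T^{3-4\sigma}+O(1).$$
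Since $\sin\pi u=-\cos2\pi\sigma$, it follows that
$$\sum_{G\ge G_1}\mathcal Z_1=\big(2\sin(\pi\sigma)\Gamma(2\sigma-1)\zeta(2\sigma-1)\big)^2\,\frac{\zeta^2(2-2\sigma)}{\zeta(4-4\sigma)}\,\frac{T^{3-4\sigma}}{3-4\sigma}+O(1).$$
By the functional equation, the expression which is squared equals $(2\pi)^{2\sigma-1}\zeta(2-2\sigma)$. So this is the second term of (1.1), up to $O(1)$. ∎

## 6. Proof of the pointwise bound

Let $G\le T^{1-\varepsilon}$, $1\le Y\le T$ and $\frac12\le\sigma_1<\sigma$. We start from
$$\frac1{2\pi i}\int_{(2)}\zeta^2(z+it)\zeta^2(z-it)Y^{2(z-\sigma)}\Gamma(z-\sigma)\,dz=\sum_{m,n}\frac{d(m)d(n)}{(mn)^\sigma}\Big(\frac mn\Big)^{it}e^{-mn/Y^2}.$$
We move the path to $\operatorname{Re}z=\sigma_1$ and integrate against $\frac12g_G(t)$. The poles $z=1\pm it$ make a negligible contribution: for $|t|\le T/2$ because $g_G(t)$ is small, and otherwise because of the gamma-factor. Hence
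$$I_G(\sigma)=S_G-\frac1{2\pi i}\int_{\sigma_1-i\log^2T}^{\sigma_1+i\log^2T}I_G(z)Y^{2(z-\sigma)}\Gamma(z-\sigma)\,dz+O(1),\tag{6.1}$$
where
$$S_G=\sum_{m\ne n}\frac{d(m)d(n)}{(mn)^\sigma}e^{-mn/Y^2}\,\frac{\sin T\xi}\xi\,\psi(G\xi),\qquad\xi=\log\frac mn.$$

A smooth dyadic partition of unity in $mn$ splits $S_G$ into parts $S_G(N)$ with $mn\asymp N^2$. The parts with $N>Y\log T$ are negligible. In $S_G(N)$ we have $m\asymp n\asymp N$ and $|m-n|\asymp N/G$. In particular $S_G(N)=0$ unless $G\ll N$.

**Lemma 6.** *There is an absolute constant $0<\eta_3\le1$ such that, for $G\le T^{3/4}$ and $N=T^\nu$ with $0\le\nu\le\frac{19}{20}$,*
$$S_G(N)\ll N^{2-2\sigma}T^{-\eta_3\nu^3+\varepsilon}.$$

**Proof.** Trivially $S_G(N)\ll N^{2-2\sigma+\varepsilon}$, so we may assume that $\nu\ge\varepsilon$.

Suppose first that $G\ge N^{1/3}$. By symmetry we may take $m=n+h$ with $h>0$. There are $O(N/G)$ values of $h$. For each of them, the weight multiplying $d(n)d(n+h)\sin T\xi$ has size and total variation $O(GN^{-2\sigma})$. Partial summation and Theorem 3, with $A=4/\nu$, improve the trivial bound by the factor $G^{-\eta_2\nu^2/16}\le T^{-\eta_2\nu^3/48}$.

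Now let $G<N^{1/3}$. Write $m=m_1m_2$ and $n=n_1n_2$, and divide the four variables into dyadic ranges. Express $\xi^{-1}\sin(T\xi)\psi(G\xi)$ as $\frac12\int g_G(t)(m/n)^{it}dt$, and remove the smooth function of $mn$ by Mellin inversion. With $P_M(t)=\sum_{M\le n<2M}n^{it}$, Cauchy's inequality gives, apart from a negligible error,
$$S_G(N)\ll N^{-2\sigma}T^\varepsilon\max\int_{T'-G}^{T'+G}|P_{M_1}(t)P_M(t)|^2dt.$$
The maximum is over $T/2\le T'\le2T$ and $M_1\le M$ with $M_1M\asymp N$.

We use the trivial bound $P_{M_1}(t)\ll M_1$. Majorizing the interval of integration by a Fejér kernel and summing by parts, we have
$$\int_{T'-G}^{T'+G}|P_M(t)|^2dt\ll GM+G\sum_{1\le h\ll M/G}\ \max_{M'\le2M}\Big|\sum_{M\le n<M'}\Big(1+\frac hn\Big)^{iT'}\Big|.$$
Here $T^{\nu/2}\ll M\ll T^{19/20}$. Lemma 3, with $\beta=3/\nu$, therefore yields
$$S_G(N)\ll N^{2-2\sigma}T^\varepsilon\big(N^{-1/6}+T^{-\nu^3/252}+T^{-1/40}\big).$$
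This proves the lemma. ∎

**Proof of Theorem 1.** Iwaniec [Iw] proved that $\int_T^{T+G}|\zeta(\frac12+it)|^4dt\ll T^\varepsilon(G+T^{2/3})$ for $G\le T$. By Cauchy's inequality, the same bound holds for $I_G(z)$ on the path in (6.1) when $\sigma_1=\frac12$.

Also $\mathcal R(T)\ll T^{4\mu(\sigma)+\varepsilon}$, where $\mu$ is the Lindelöf function. By Bourgain's bound $\mu(\frac12)\le\frac{13}{84}$ [B] with convexity, and by Ford's theorem [F],
$$4\mu(\sigma)\le\min\Big\{\frac{26}{21}(1-\sigma),\ 18(1-\sigma)^{3/2}\Big\}.\tag{6.2}$$

Let $T^{2/3}\ll G_1\le T^{3/4}$ and $Y=T^y$ with $0\le y\le\frac9{10}$. Lemmas 5 and 6, together with (6.1), give
$$E_2(T,\sigma)\ll T^\varepsilon\Big(TG_1^{1/2-2\sigma}+G_1Y^{1-2\sigma}+\max_{0\le\nu\le y}T^{(2-2\sigma)\nu-\eta_3\nu^3}+T^{4\mu(\sigma)}\Big).\tag{6.3}$$
The choice $G_1\asymp Y=T^{2/3}$ gives the convexity exponent, and needs only the trivial bound for $S_G(N)$.

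To do better, put $\delta=\eta_3/16$, $y=\frac23+\delta$ and $G_1\asymp T^{2/3+\delta(2\sigma-1)/2}$. The first two terms of (6.3) have exponent at most $\frac43(1-\sigma)-\frac14\delta(2\sigma-1)$. The third has exponent at most $1-\sigma$ when $\nu\le\frac12$, and at most $\frac43(1-\sigma)-\delta$ when $\frac12\le\nu\le y$. In view of (6.2), the first bound in (2.1) holds with $\eta_1=\delta/2$.

For the second bound we may assume that $\sigma\ge\frac{11}{12}$, on enlarging $C$. Take $G_1\asymp T^{3/4}$ and $y=\frac9{10}$. The first two terms of (6.3) are then $O(1)$. The exponent in the third is positive only if $\nu^2<(2-2\sigma)/\eta_3$, so it is at most $\eta_3^{-1/2}(2-2\sigma)^{3/2}$. By (6.2), this completes the proof. ∎

## 7. Proof of the mean square bound

Let $T$ run over $[T_0,2T_0]$. We use Lemma 5 with $G_1\asymp T_0^{1-\varepsilon}$. We use (6.1) with $Y=T_0^{2/3}$ and $\sigma_1=\frac12+\varepsilon$, truncating the integral at height $\log^2T_0$.

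The error terms of Lemma 5 are admissible in (2.2). For the first, note that $4-4\sigma\le(10-8\sigma)/3$. For $\mathcal R(T)$ we use the eighth moment $\int_0^T|\zeta(\sigma+it)|^8dt$. This is $O(T)$ when $\sigma>\frac34$, by [T, Theorem 7.7]. When $\sigma\le\frac34$ it is $\ll T^{1+4\mu(\sigma)+\varepsilon}\ll T^{(10-8\sigma)/3+\varepsilon}$, by (6.2).

Next consider the terms of $S_G(N)$ with $(m,n)=\ell$. There are $O(N^2/(\ell^2G))$ of them. Their coefficients are $O(GN^{\varepsilon-2\sigma})$, and their frequencies $\log(m/n)$ are $\gg N^{-2}$ apart. We apply the mean value theorem for exponential sums with separated frequencies, and then Minkowski's inequality in $\ell$. Since $G\ll N\ll Y\log T_0$, this gives
$$\int_{T_0}^{2T_0}|S_G(N)|^2dT\ll(T_0+N^2)N^{3-4\sigma+\varepsilon}\ll T_0^{1+\varepsilon}+T_0^{(10-8\sigma)/3+\varepsilon}.$$

It remains to treat the integral in (6.1). As $Y^{2-4\sigma}T_0^2=T_0^{(10-8\sigma)/3}$, it suffices to show that
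$$\int_{T_0}^{2T_0}|I_G(z)|^2dT\ll T_0^{2+\varepsilon}\qquad(\operatorname{Re}z=\sigma_1,\ |\operatorname{Im}z|\le\log^2T_0,\ G<G_1).\tag{7.1}$$

We use (5.3). Integration by parts in $\xi$ shows that $\mathcal Z_p$, $\mathcal Z_0$ and $\mathcal Z_1$ are negligible, and (5.4) gives $\mathcal Z_h\ll T_0^\varepsilon$. By (5.5) we may truncate the spectrum at $X=T_0^{1+\varepsilon}/G$. The same bound shows that the range $|r|\le1$ contributes $O(T_0^{1/2+\varepsilon})$ to $\mathcal Z_c$.

By (5.4), the truncated sum $\mathcal Z_d$ is the sine transform, evaluated at $T$, of a function of $\xi$ which does not depend on $T$. We apply Plancherel's theorem, expand the hypergeometric series, and take $v=\log\tau$ as the variable. This variable runs over an interval of bounded length. On such an interval, Gallagher's lemma gives
$$\int\Big|\sum_jc_je^{\pm i\kappa_jv}\Big|^2dv\ll\sum_n\Big(\sum_{n\le\kappa_j<n+1}|c_j|\Big)^2.$$
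Hence, by Cauchy's inequality and (5.6),
$$\int_{T_0}^{2T_0}|\mathcal Z_d|^2dT\ll1+G^2\sum_{1\le n\le X}\frac1n\Big(\sum_{n\le\kappa_j<n+1}\alpha_jH_j^2(\tfrac12)\big|H_j(2z-\tfrac12)\big|\Big)^2\ll T_0^\varepsilon G^2X^2.$$

The same argument applies to the rest of $\mathcal Z_c$. There the inner sum is replaced by an integral which is $\ll nT_0^\varepsilon$ by Weyl's bound. Since $GX=T_0^{1+\varepsilon}$, this proves (7.1). Summation over dyadic values of $T_0$ completes the proof of Theorem 2. ∎
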